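\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{times}
\numberwithin{equation}{section}
\begin{document}

\title{Charged rotating black holes with regular horizons in decelerating and accelerating Brans-Dicke cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rescaling the Kerr-Newman metric by a function of time is known to give a perfect fluid solution of Brans-Dicke (BD) theory, but that solution decelerates and its horizon is a curvature singularity. We remove both restrictions without changing the theory. For every coupling $\omega<-3/2$, we turn every nonextremal Kerr-Newman or Kerr-Newman-de Sitter metric into a time dependent black hole with an analytic event horizon, surrounded by a single perfect fluid that obeys the dominant energy condition. The first family is elementary and decelerates. The second is self-similar and accelerates, even when the cosmological fluid is dust. It also exists for large positive $\omega$, with a slightly phantom fluid of positive density. Finally, we prove that an axisymmetric conformal embedding of a rotating Kerr-Newman black hole in a spatially flat universe with $\rho+P>0$ is impossible for $\omega>-3/2$.
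\end{abstract}

\section{Introduction}

Real black holes rotate, and they live in a universe whose expansion is speeding up \cite{Riess,Perlmutter}. Few exact solutions combine these two facts. The Kerr-Newman-de Sitter metric \cite{Carter} does so, but it is stationary and contains no cosmic fluid. The problem is of particular interest in Brans-Dicke (BD) theory \cite{Brans}, where the gravitational coupling evolves with the universe and a black hole has to respond to this evolution \cite{Jacobson}.

A common method starts from a stationary seed metric $g_{ab}$ and sets
\begin{equation}
\tilde g_{ab}=S^2g_{ab}. \label{conf}
\end{equation}
In General Relativity it gives the Thakurta and Sultana-Dyer spacetimes \cite{Thakurta,Sultana}. The first is singular at its would-be horizon, and the second violates the energy conditions at late times \cite{Sato}. For an electrovacuum seed, any $S$ solves the degenerate BD theory with $\omega=-3/2$, in which the scalar has no dynamics \cite{Hammad}. \c{C}iftci and Demir\"ozl\"u \cite{CD} treated the dynamical theory. With a Kerr-Newman seed and $S$ depending on the Boyer-Lindquist time $\tau$, they found a stiff fluid solution with $S\propto\tau$ and scalar field $S^{-2}$. Its exterior density is positive for $\omega<-3/2$, but its density and curvature diverge on the horizon. It decelerates, and they concluded that curvature or matter in the seed prevents acceleration.

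The closest regular rotating solutions known to us are those of Babichev, Charmousis and Lecoeur \cite{BCL}. They are conformal to Kerr or Kerr-de Sitter, carry neither charge nor matter, and each expansion law requires its own higher order scalar-tensor theory. The recent constructions \cite{Cadoni,BenAchour} do not rotate, and the self-similar black holes of \cite{Maeda} are spherical and partly numerical. A rotating McVittie metric is proposed in \cite{Pena}, but its event horizon is not located for a general scale factor.

We work in the same theory as \cite{CD}, with constant $\omega\neq-3/2$, no potential for the BD scalar $\phi$ and no cosmological term:
\begin{align}
\tilde G_{ab}&=\frac{8\pi}{\phi}\tilde T_{ab}+\frac{\omega}{\phi^2}\Big(\tilde\nabla_a\phi\tilde\nabla_b\phi-\frac12\tilde g_{ab}\tilde\nabla^c\phi\tilde\nabla_c\phi\Big)+\frac1\phi\big(\tilde\nabla_a\tilde\nabla_b\phi-\tilde g_{ab}\tilde\square\phi\big),\label{BD1}\\
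\tilde\square\phi&=\frac{8\pi}{2\omega+3}\tilde T.\label{BD2}
\end{align}
The source is a Maxwell field without currents together with one perfect fluid,
\begin{equation}
\tilde T_{ab}=\tilde T^{(EM)}_{ab}+(\rho+P)\tilde u_a\tilde u_b+P\tilde g_{ab}.
\end{equation}
The fluid equations follow from these by the Bianchi identity. In terms of the Einstein frame metric $\hat g_{ab}=\phi\tilde g_{ab}$, the system (\ref{BD1})--(\ref{BD2}) is equivalent to \cite{Dicke}
\begin{align}
\hat G_{ab}&=\frac{8\pi}{\phi}\tilde T_{ab}+\frac{2\omega+3}{2\phi^2}\Big(\partial_a\phi\,\partial_b\phi-\frac12\hat g_{ab}\hat g^{cd}\partial_c\phi\,\partial_d\phi\Big),\label{E1}\\
(2\omega+3)\,\hat\square\ln\phi&=\frac{8\pi}{\phi^2}(3P-\rho).\label{E2}
\end{align}
Here $\tilde T^{(EM)}_{ab}/\phi$ is the Maxwell stress tensor computed with $\hat g_{ab}$.

Let the seed solve the Einstein-Maxwell equations $G_{ab}+\Lambda g_{ab}=8\pi T^{(EM)}_{ab}$. We keep its Maxwell field, whose equations are conformally invariant. As in \cite{Hammad,CD} we put $\phi=S^{-2}$, so that $\hat g_{ab}=g_{ab}$, and we let $S>0$ depend on position as well as time. Define
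\begin{equation}
X=-g^{ab}\,\partial_a\ln S\,\partial_b\ln S .
\end{equation}
The Maxwell terms cancel in (\ref{E1}), which becomes
\[
8\pi S^2\big[(\rho+P)\tilde u_a\tilde u_b+P\tilde g_{ab}\big]
=-\Lambda g_{ab}-(2\omega+3)\big(2\,\partial_a\ln S\,\partial_b\ln S+Xg_{ab}\big).
\]
Where $dS\ne0$, this has a solution exactly when $X>0$, namely
\begin{equation}
\tilde u_a=\mp\frac{\partial_aS}{\sqrt X},\qquad
\rho=\frac{\Lambda-(2\omega+3)X}{8\pi S^4},\qquad
P=\frac{-\Lambda-(2\omega+3)X}{8\pi S^4},\label{fluid}
\end{equation}
with the sign that makes $\tilde u^a$ future directed. Inserting (\ref{fluid}) in (\ref{E2}) and using $\square S/S=\square\ln S-X$, we are left with one linear equation on the seed,
\begin{equation}
\square S+\mu S=0,\qquad \mu=-\frac{2\Lambda}{2\omega+3}.\label{KG}
\end{equation}
Thus every positive solution of (\ref{KG}) with timelike gradient gives an exact BD solution. Related generating methods for stiff fluids appear in \cite{Yazadjiev}.

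For $\omega<-3/2$ and $\Lambda\geq0$, (\ref{fluid}) gives $\rho\ge|P|$ and $\rho+P>0$. The constant $\Lambda$ is then a parameter of the matter. Indeed, (\ref{fluid}) is the stress tensor of a canonical, minimally coupled field $\chi$ with potential $U$, where
\begin{equation}
\chi=\sqrt{\frac{|2\omega+3|}{4\pi}}\,\frac1S,\qquad U=\frac{2\pi\Lambda}{(2\omega+3)^2}\,\chi^4 .\label{chi}
\end{equation}

The main difficulty is global: $S$ must be positive and regular on all future horizons, and its gradient must be timelike everywhere, including the ergoregions. For any nonextremal Kerr-Newman(-de Sitter) seed, with no smallness condition on mass, charge or spin, we prove the following.

\begin{enumerate}
\item For $\Lambda=0$ and every $\omega<-3/2$, there is an elementary black hole solution with an analytic event horizon and the same cosmological limit as in \cite{CD}.
\item For $\Lambda>0$ and every $\omega<-3/2$, there is a self-similar black hole solution, analytic everywhere outside the inner horizon, in an accelerating universe. The fluid obeys the dominant energy condition throughout this region.
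\item For $\Lambda>0$ and all sufficiently large positive $\omega$, there is an accelerating black hole solution that is analytic on and outside the event horizon. There $\rho>0$ and $P/\rho=-1+O(1/\omega)$, with $\rho+P<0$.
\item For a rotating seed, an axisymmetric conformal embedding with $\rho+P>0$ requires $\omega<-3/2$. We show this for arbitrary fluid motion if $\Lambda=0$ and the solution approaches a spatially flat universe. We also show it for any $\Lambda\ge0$ if the horizon is regular and the fluid has no angular momentum.
\end{enumerate}

To our knowledge, these are the first rotating black holes of dynamical BD theory that have a regular horizon and lie in an expanding universe other than de Sitter space.

Section 2 collects the homogeneous backgrounds. Section 3 constructs the three families of black holes. Section 4 drops the relation $\phi=S^{-2}$ and proves the last statement, and Section 5 summarizes the results and their limits.

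\section{Friedmann-Lemaitre-Robertson-Walker background solutions}

We first apply (\ref{fluid}) and (\ref{KG}) to seeds without a black hole. This gives known power law Friedmann-Lemaitre-Robertson-Walker (FLRW) solutions \cite{Nariai}, which we need as asymptotic models. We write $t$ for cosmological time, $\bar a$ for the scale factor and $q$ for the deceleration parameter.

\textbf{If} $\mathbf{\Lambda=0}$: The seed is Minkowski space with time $T$, and (\ref{KG}) makes $S(T)$ linear. For $S=S_0T$,
\begin{equation}
\bar a\propto t^{1/2},\qquad q=1,\qquad \rho=P=-\frac{2\omega+3}{8\pi S_0^4T^6}.\label{bg0}
\end{equation}

\textbf{If} $\mathbf{\Lambda>0}$: Put $\Lambda=3H^2$ and take the seed $-dT^2+e^{2HT}d\mathbf x^2$. Then $S=e^{\nu HT}$ solves (\ref{KG}) when
\begin{equation}
\nu(\nu+3)=\frac{\mu}{H^2}=-\frac{6}{2\omega+3}.\label{nu}
\end{equation}
We always take the larger root. Since $t=S/(\nu H)$, $\bar a=Se^{HT}$ and $X=\nu^2H^2$, we get
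\begin{equation}
\bar a\propto |t|^{1+1/\nu},\qquad q=-\frac1{1+\nu},\qquad \frac P\rho=\frac{\nu-3}{3(\nu+1)}.\label{bg1}
\end{equation}
As $\omega$ runs over $(-\infty,-3/2)$, $\nu$ runs over $(0,\infty)$, so every accelerating power law $\bar a\propto t^n$ with $n>1$ occurs. The pressure is nonnegative for $-5/3\le\omega<-3/2$. In particular, $\omega=-5/3$ gives the accelerating dust universe $\bar a\propto t^{4/3}$ discussed in \cite{Banerjee}. For large positive $\omega$ we have $\nu\simeq-1/\omega$, and the expansion ends in a big rip.

\section{The Charged and Rotating Black Hole Solutions with Regular Horizons}

With $x=\cos\theta$ and $\Lambda=3H^2\ge0$, the seed is \cite{Carter}
\begin{equation}
ds^2=-\frac\Delta\Sigma\Big(d\tau-\frac{a(1-x^2)}{\Xi}d\varphi\Big)^2+\frac D\Sigma\Big(a\,d\tau-\frac E\Xi d\varphi\Big)^2+\Sigma\Big(\frac{dr^2}\Delta+\frac{dx^2}D\Big),\label{seed}
\end{equation}
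where
\begin{gather*}
E=r^2+a^2,\qquad \Sigma=r^2+a^2x^2,\qquad \Xi=1+H^2a^2,\\
\Delta=E(1-H^2r^2)-2Mr+Q^2,\qquad D=(1-x^2)(1+H^2a^2x^2).
\end{gather*}
The electromagnetic potential is $-(Qr/\Sigma)\big(d\tau-a(1-x^2)d\varphi/\Xi\big)$. Nonextremal means that $M>0$ and that $\Delta$ has simple zeros $0\le r_-<r_+$ and, if $\Lambda>0$, a further simple zero $r_c>r_+$. We write $E_+=E(r_+)$ and $E_c=E(r_c)$.

The coordinates defined by $dv=d\tau+E\,dr/\Delta$ and $d\bar v=d\tau-E\,dr/\Delta$, with the usual shifts of $\varphi$, extend the exterior through the future horizons $r_+$ and $r_c$ respectively. We work on this extension, with $r>r_-$. On axisymmetric functions,
\begin{equation}
\Sigma\,\square=\partial_r\Delta\partial_r+\partial_xD\partial_x-V\partial_\tau^2,\qquad V=\frac{E^2}{\Delta}-\frac{a^2(1-x^2)^2}{D}.\label{box}
\end{equation}
The function $\Delta-E$ decreases for $r>0$ and is negative at $r_+$, and $D\ge1-x^2$. Hence $V>\Sigma$ in the exterior region where $\Delta>0$.

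\subsection{The decelerating solution}

Let $\Lambda=0$ and $\omega<-3/2$. The choice $S=S_0\tau$ of \cite{CD} solves $\square S=0$, but $\tau$ diverges on the horizon. We use instead
\begin{equation}
T=\tau+\frac{E_+}{r_+-r_-}\ln\frac{|r-r_+|}{r-r_-}.\label{T}
\end{equation}
This function is known as a test field, describing stiff accretion or a slowly drifting scalar on a fixed black hole \cite{Petrich,Jacobson,BCDE}. It satisfies $\Delta\,\partial_rT=E_+$, so $\square T=0$. Also
\[
dT=dv-\frac{r+r_+}{r-r_-}\,dr ,
\]
so $T$ is analytic for $r>r_-$. By (\ref{fluid}) it yields a solution of the full nonlinear equations,
\begin{gather}
d\tilde s^2=S_0^2T^2\,ds^2,\qquad \phi=(S_0T)^{-2},\label{sol0}\\
\rho=P=-\frac{2\omega+3}{8\pi S_0^4T^6\,\Sigma}\left[\frac{(r+r_+)(r^2+r_+^2+2a^2)}{r-r_-}-a^2(1-x^2)\right].\label{rho0}
\end{gather}
The bracket equals $-\Sigma\,g^{ab}\partial_aT\partial_bT$. It is positive because $r+r_+>r-r_->0$. Therefore the fluid velocity is timelike, the density is positive, and all fields are analytic on the whole region $T>0$, $r>r_-$.

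At large $r$ we have $T-\tau=O(1/r)$, and the solution tends to (\ref{bg0}). Since $T$ increases along future directed causal curves, such curves never leave $T>0$. Affine parameters of null geodesics are related by $d\tilde\sigma=S^2d\sigma$, so the light rays that escape to infinity remain complete. The event horizon is thus $r=r_+$, as in the seed.

Up to a shift of $T$, this is the only solution $S=S_0(\tau+h(r,x))$ that is smooth on the horizon and has $h=o(r)$. Indeed, the Legendre components of the difference of two such solutions obey $(\Delta h_l')'=l(l+1)h_l$. The solution regular at $r_+$ is a polynomial of degree $l$, so only $l=0$ survives.

\subsection{The accelerating solution}

Let $\Lambda>0$ and $\omega<-3/2$, so that $\mu>0$. We prove the following statement.

\medskip
\noindent\emph{For every nonextremal seed and every $\mu>0$, equation (\ref{KG}) has a positive solution $S=e^{k\tau}R(r)Y(x)$ with $k>0$ that is analytic on both future horizons. It is unique up to a constant factor. It extends to a positive analytic function on $r>r_-$, and its gradient is timelike at every point of this region.}
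\medskip

\textbf{Existence and uniqueness.} Equation (\ref{KG}) separates into
\begin{align}
(\Delta R')'+\Big(\mu r^2-\frac{k^2E^2}{\Delta}\Big)R&=-\lambda R,\label{rad}\\
(DY')'+\Big(\mu a^2x^2+\frac{k^2a^2(1-x^2)^2}{D}\Big)Y&=\lambda Y.\label{ang}
\end{align}
For $k>0$, regard the left sides as self-adjoint operators on $L^2(r_+,r_c)$ and $L^2(-1,1)$, defined by their quadratic forms. Since $\Delta$ and $D$ have simple zeros at the endpoints, each form domain embeds in that of a Legendre operator. Both spectra are therefore discrete. The largest eigenvalue of each operator is simple, and it is the only one with a positive eigenfunction.

We need the sum $e(k)$ of these two eigenvalues to vanish. By the variational principle,
\begin{equation}
e(k)=\sup_\psi\frac{\int\big[-\Delta(\partial_r\psi)^2-D(\partial_x\psi)^2+(\mu\Sigma-k^2V)\psi^2\big]\,dr\,dx}{\int\psi^2\,dr\,dx}.
\end{equation}
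This is convex in $k^2$, hence continuous for $k>0$. Because $V>\Sigma\ge r_+^2$, it is strictly decreasing, and it is negative for $k^2>\mu$. For the trial function $\psi=(\Delta/r_+^2)^{kr_+}$, the gradient term and the $k^2V$ term are $O(k)$ as $k\to0$, while the $\mu\Sigma$ term has a positive limit. Hence $e(k)$ has exactly one zero $k>0$.

The exponents of (\ref{rad}) at a horizon $r_h$ are $\pm s_h$, with $s_h=kE(r_h)/|\Delta'(r_h)|$. Finiteness of the form selects $+s_h$, so $R$ is $|r-r_h|^{s_h}$ times a nonvanishing analytic function. In the same way it excludes the logarithmic solution of (\ref{ang}), so $Y$ is analytic and positive on $[-1,1]$. Thus $S$ is $e^{kv}$ times a positive analytic function near $r_+$, and $e^{k\bar v}$ times such a function near $r_c$. Conversely, regularity forces these exponents, which proves uniqueness. The linear equation (\ref{rad}) continues $S$ analytically to all $r>r_-$.

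\textbf{An algebraic inequality.} Define
\begin{equation}
f=\frac{\Delta R'}R,\quad z=\frac{DY'}Y,\quad A=\frac{k^2E^2-f^2}{\Delta},\quad B=\frac{k^2a^2(1-x^2)^2+z^2}{D}.
\end{equation}
Then
\begin{gather}
f'=A-\lambda-\mu r^2,\qquad z'=\lambda-B-\mu a^2x^2,\qquad \Sigma X=A(r)-B(x),\label{ric}\\
f(r_+)=kE_+,\qquad f(r_c)=-kE_c,\label{bc}
\end{gather}
and $A$ is analytic at both horizons. The function $B$ is nonnegative and vanishes at $x=\pm1$, so it attains its maximum $K\ge0$ at an interior point $x_0$. We have to show that $A>K$.

Introduce the polynomials
\[
\Pi(r)=k^2E^2-K\Delta,\quad \Theta(x)=KD-k^2a^2(1-x^2)^2,\quad p(r)=K-\lambda-\mu r^2 .
\]
They satisfy
\begin{equation}
\Delta(A-K)=\Pi-f^2,\qquad f'=p+A-K,\qquad D(K-B)=\Theta-z^2 .\label{rel}
\end{equation}
We claim that, for any $r>0$ and any real number $y$,
\begin{equation}
\Pi=y^2,\quad \Pi'=2yp\qquad\Longrightarrow\qquad J:=\Pi''-2p^2+4\mu ry\le-\mu^2r^4 .\label{key}
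\end{equation}

To prove this, evaluate all angular quantities at $x_0$. There $z'=m:=\lambda-K-\mu a^2x_0^2$ and $z''=-2\mu a^2x_0$. The last relation in (\ref{rel}) and its first two derivatives give
\begin{equation}
\Theta=z^2,\qquad \Theta'=2zm,\qquad J_0:=\Theta''-2m^2+4\mu a^2x_0z=-DB''\ge0 .\label{J0}
\end{equation}
With $c_4=k^2+KH^2$ and $c_2=2k^2a^2-K(1-H^2a^2)$, the two quartics are
\begin{align*}
\Pi&=c_4r^4+c_2r^2+2KMr+k^2a^4-K(a^2+Q^2),\\
\Theta&=-c_4a^2x^4+c_2x^2+K-k^2a^2 .
\end{align*}
Comparing coefficients, we find the identity
\begin{equation}
\Sigma(\Pi''+\Theta'')=4(r\Pi'+a^2x\Theta')-4(\Pi+a^2\Theta)-4KQ^2 .
\end{equation}
We insert (\ref{J0}) and the hypotheses of (\ref{key}), and use $p+m=-\mu\Sigma$. The result is
\begin{align}
\Sigma(J+J_0)&=4(p-m)(ry-a^2x_0z)-4y^2-4a^2z^2-2\Sigma(p^2+m^2)-4KQ^2\nonumber\\
&=-\mu^2\Sigma^3-\big[(p-m)r-2y\big]^2-a^2\big[(p-m)x_0+2z\big]^2-4KQ^2 .\label{squares}
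\end{align}
Since $J_0\ge0$, $K\ge0$ and $\Sigma\ge r^2$, (\ref{key}) follows.

\textbf{Between the horizons.} We first show that the minimum of $A$ on $[r_+,r_c]$ cannot equal $K$. If it did, then $A=K$ and $\Delta A'=0$ at a minimum point, whether interior or not. By (\ref{rel}), the hypotheses of (\ref{key}) would hold there with $y=f$. Differentiating the first relation in (\ref{rel}) twice would give
\begin{equation}
\Delta A''+2(\Delta'+f)A'=J<0 .\label{touch}
\end{equation}
But the left side is nonnegative. At an interior minimum, $A'=0$ and $\Delta A''\ge0$. At $r_+$, we have $A'\ge0$ and $\Delta'+f>0$. At $r_c$, we have $A'\le0$ and $\Delta'+f<0$. Hence $\min A-K$ never vanishes.

Next we find its sign for $a=0$. In this case $Y$ is constant and $\lambda=K=0$. Put $y_1=kr^2-f$ and $y_2=kr^2+f$, so that $A=y_1y_2/\Delta$ and
\[
y_1'=-\frac{y_2}\Delta\,y_1+r(2k+\mu r),\qquad y_2'=\frac{y_1}\Delta\,y_2+r(2k-\mu r).
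\]
At $r_+$ we have $y_1=0$, $y_2>0$ and $(1+y_2/\Delta')y_1'>0$. Also $y_1'>0$ at any interior zero of $y_1$. So $y_1>0$ on $(r_+,r_c)$. If $y_2$ had a first zero $r_1<r_c$, then $\mu r_1\ge2k$. Its equation would make $y_2$ negative and decreasing on $(r_1,r_c)$, contrary to $y_2(r_c)=0$. Thus $A\ge0$, and so $\min A-K>0$ for $a=0$.

Now take any seed, and lower $|a|$ to zero while holding $\mu$ and
\[
H^{-2}-a^2,\qquad M/H^2,\qquad (a^2+Q^2)/H^2
\]
fixed. The four real zeros of $\Delta$ do not move. The first of these quantities is half the sum of their squares, so it is positive. Hence $H$ increases and stays finite, and $Q^2$ increases. The whole path therefore consists of nonextremal seeds.

Along the path $e(k)$ varies continuously and is strictly decreasing in $k$, so its zero $k$ is continuous. The same then holds for $\lambda$, for the regular Frobenius solutions and for $\min A-K$. This last quantity never vanishes and is positive at $a=0$. We conclude that $A>K$ on $[r_+,r_c]$ for every seed.

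\textbf{Beyond the horizons.} On $(r_-,r_+]$ and on $[r_c,\infty)$ we have $\Delta\le0$, and hence $\Pi>0$. On each interval let $y=\pm\sqrt\Pi$, with the sign of $f$ at the adjoining horizon, and set
\[
\Gamma=\Pi'-2yp .
\]
At a zero of $\Gamma$ we have $y'=p$, so $\Gamma'=J<0$ by (\ref{key}). At a horizon, (\ref{rel}) gives $\Gamma=(\Delta'+2f)(A-K)$, which is positive at $r_+$ and negative at $r_c$. It follows that $\Gamma>0$ on $(r_-,r_+]$ and $\Gamma<0$ on $[r_c,\infty)$.

Move away from either horizon. As long as $A>K$, (\ref{rel}) gives $f^2>\Pi$, so $f$ keeps its sign. It also gives $f'>p$, which bounds $|f|$ on bounded intervals. Thus $f$ has no pole and $R$ has no zero. At a first point with $A=K$ we would have $f=y$ and $\Delta A'=\Gamma$. This means $A'>0$ if $r>r_c$ and $A'<0$ if $r<r_+$. Both signs are impossible at a first contact. Hence $S>0$ and $X>0$ for all $r>r_-$, and the statement is proved.

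\textbf{The cosmological limit.} Infinity is a regular singular point of (\ref{rad}), with exponents $\nu$ and $-3-\nu$, where $\nu$ is given by (\ref{nu}). For $r>r_c$ we have $R'/R=f/\Delta>0$, so the growing solution is present. Hence
\begin{equation}
\ln S=\nu\ln r+k\tau+\ln Y(x)+\mathrm{const}+O(1/r),\label{asym}
\end{equation}
and the error keeps its order under $r\partial_r$.

In this region the seed is $-(\Sigma/|\Delta|)\,dr^2+r^2\gamma$, where $\gamma$ is a $\tau$ independent Riemannian metric on $\mathbb R\times S^2$ that is smooth in $1/r$, and $\Sigma/|\Delta|=(1+O(r^{-2}))/(H^2r^2)$. In an adapted orthonormal frame, the derivatives of $k\tau+\ln Y$ are $O(1/r)$. So $u^a=S\tilde u^a$ differs from the unit normal of the surfaces of constant $r$ by $O(1/r)$, and
\begin{equation}
u^a\partial_a\ln S=\nu H+O(1/r),\qquad \nabla_au_b=H(g_{ab}+u_au_b)+O(1/r),
\end{equation}
uniformly in $\tau$. The local Hubble rate and deceleration parameter of the fluid are therefore
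\begin{align}
\tilde H&=\tfrac13\tilde\nabla_a\tilde u^a=\frac{(1+\nu)H+O(1/r)}{S},\\
q&=-1+\tilde u^a\partial_a\tilde H^{-1}=-\frac1{1+\nu}+O(1/r).\label{q}
\end{align}

The ratio $P/\rho$ tends to the value in (\ref{bg1}). The vorticity vanishes, and the shear and acceleration are $O(\tilde H/r)$. The curvature of the seed tends to that of de Sitter space. Hence the Weyl tensor of $\tilde g_{ab}$ and, by the Gauss equation, the curvature of the slices of constant $S$ are $O(\tilde H^2/r)$. In this local sense the solution approaches the flat accelerating universe (\ref{bg1}). It does so far out on each slice, and also at late times along each flow line in $r>r_c$.

Since $S$ grows to the future, light rays reaching $r=\infty$ are complete, and the event horizon is again $r=r_+$. The solution is self-similar, because $\mathcal L_{\partial_\tau}\tilde g_{ab}=2k\tilde g_{ab}$. On a slice of constant $S$ the horizon area is $4\pi S^2E_+/\Xi$, so the black hole grows in proportion to the Hubble radius.

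\subsection{The solution for large positive coupling}

Fix a seed with $\Lambda>0$. Large positive $\omega$ means small negative $\mu$, which we reach by continuing the solution through $\mu=0$. For $a=Q=0$, the first order of this expansion is the slow roll profile of \cite{Chadburn,Gregory}.

Consider the two solutions $f$ of (\ref{ric}) that are analytic at $r_+$ and at $r_c$, with the values (\ref{bc}), and the solution $z$ that is analytic at $x=1$. By their Frobenius series, they depend analytically on $(k,\lambda,\mu)$ near the origin and vanish there, while $A$ and $B$ are of second order. We require the two functions $f$ to agree at an intermediate radius. We also require $z(0)=0$, which makes $Y$ even and so regular at $x=-1$. To first order these conditions read
\begin{equation}
k(E_++E_c)=\int_{r_+}^{r_c}(\lambda+\mu r^2)\,dr,\qquad \lambda=\frac{\mu a^2}{3}.
\end{equation}
The implicit function theorem gives analytic functions $k(\mu)$ and $\lambda(\mu)$, with $k/\mu>0$. For small $\mu>0$, uniqueness identifies the result with the solution of Section 3.2.

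The quantities $k,\lambda,f,z,p,m$ divided by $\mu$, and $A,B,K,\Pi,\Theta$ divided by $\mu^2$, extend continuously to $\mu=0$. The algebra leading to (\ref{squares}) holds for the rescaled quantities at $\mu=0$ as well, and it bounds the rescaled $J$ by $-r^4$. The argument at (\ref{touch}) then shows that $(\min A-K)/\mu^2$ is nonzero at $\mu=0$. It is positive for $\mu>0$, so it is positive for small $\mu<0$ too.

For $r>r_c$ we now have $f>0$. Since $f(r_c)$ is small, $\Gamma(r_c)$ is still negative, and the previous argument gives $A>K$ as long as $f$ stays finite. As $\mu\to0$, $f/\mu$ tends on compact intervals to a cubic with leading term $-r^3/3$. So we can fix $r_1>r_c$ such that, for small $|\mu|$, $f$ is finite up to $r_1$ and
\[
f(r_1)<|\mu|r_1^3,\qquad |\lambda|\le|\mu|r_1^2,\qquad |\Delta|\ge\tfrac12H^2r^4\quad\text{for } r\ge r_1 .
\]
While $f\le|\mu|r^3$ we have $A\le2\mu^2r^2/H^2$. For $|\mu|<H^2/2$, (\ref{ric}) then gives $f'<3|\mu|r^2$. Hence $f<|\mu|r^3$ for all $r\ge r_1$.

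It follows that $0<X\le C\mu^2$ on $r\ge r_+$, with $C$ depending only on the seed. By (\ref{fluid}), uniformly on this region,
\begin{equation}
8\pi S^4\rho=\Lambda+O(1/\omega)>0,\qquad \frac P\rho=-1+O(1/\omega),\qquad \rho+P<0 .
\end{equation}
The bound $|rR'/R|\le2|\mu|/H^2$ excludes the behavior $r^{-3-\nu}$. So (\ref{asym})--(\ref{q}) hold again, now with $\nu\simeq-1/\omega$. Escaping light rays are complete because $\int^\infty r^{2\nu}dr$ diverges, and $r=r_+$ is a regular event horizon.

\section{The General Axisymmetric Embedding}

In each solution above, either the BD scalar has negative kinetic energy in the Einstein frame or the fluid has $\rho+P<0$. We now show that rotation forces this alternative. Related restrictions on conformally Ricci-flat fluids in General Relativity were studied in \cite{Bergh}.

Let $a\neq0$, and keep the Maxwell field of the seed. Let $S>0$, $\phi>0$, $\rho$, $P$ and $\tilde u^a$ be arbitrary smooth axisymmetric fields solving (\ref{BD1})--(\ref{BD2}) in the exterior. Put $N=\phi S^2$, so that $\hat g_{ab}=Ng_{ab}$.

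The vector $\eta=\partial_\varphi$ is a Killing vector of both $g_{ab}$ and $\hat g_{ab}$. Its Komar density \cite{Komar}, $\mathcal K^{ab}=\sqrt{-g}\,\nabla^a\eta^b$, obeys $\partial_b\mathcal K^{ab}=\sqrt{-g}\,R^a{}_\varphi$. Let $\alpha,\beta$ run over $\tau,r,x$, and $i$ over $r,x$. Since $\eta^\alpha=0$, the derivatives of $N$ drop out and $\hat{\mathcal K}^{\alpha\beta}=N\mathcal K^{\alpha\beta}$. For the seed, $\mathcal K^{rx}=0$ and
\begin{equation}
\mathcal K^i:=\mathcal K^{\tau i}=\tfrac12\sqrt{-g}\,g^{\tau\tau}g_{\varphi\varphi}\,g^{ii}\,\partial_i\Omega\quad\text{(no sum)},\qquad \Omega=-\frac{g_{\tau\varphi}}{g_{\varphi\varphi}}.
\end{equation}

The scalar field does not contribute to $\hat R^\alpha{}_\varphi$, and the Maxwell contribution to $\sqrt{-\hat g}\,\hat R^\alpha{}_\varphi$ is the same as in the seed. Subtracting the seed equation from (\ref{E1}), we find
\begin{equation}
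j^\tau=\partial_i\big[(N-1)\mathcal K^i\big],\qquad j^i=-\mathcal K^i\,\partial_\tau N,\label{komar}
\end{equation}
where $j^\alpha=8\pi\sqrt{-\tilde g}\,(\rho+P)\,\tilde u_\varphi\tilde u^\alpha$ is proportional to the angular momentum current of the fluid.

\textbf{If the fluid has no angular momentum}: Let $\Lambda\ge0$ and $\tilde u_\varphi=0$, as in \cite{CD}. The function $\Omega$ equals $a\Xi/E_+$ at $r_+$. It equals $a\Xi/E_c$ at $r_c$, or tends to zero at infinity when $\Lambda=0$. So the analytic function $\mathcal K^r$ is nonzero on a dense set, and (\ref{komar}) gives $\partial_\tau N=0$.

Suppose that the fields extend smoothly to the future event horizon, with $S$ and $\phi$ positive there. Its Killing generator $\ell^a$ leaves $N$ invariant, so it has no expansion or shear in $\hat g_{ab}$. The Raychaudhuri equation gives $\hat R_{ab}\ell^a\ell^b=0$. The Maxwell term vanishes when contracted with $\ell^a\ell^b$, as it does in the seed. Then (\ref{E1}) gives
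\begin{equation}
(2\omega+3)(\ell^a\partial_a\phi)^2+16\pi\phi\,(\rho+P)(\tilde u_a\ell^a)^2=0 .\label{sign}
\end{equation}
Since $\tilde u_a\ell^a\ne0$, having $\rho+P>0$ at even one point of the horizon requires $\omega<-3/2$.

We also obtain a classification. Suppose that $\phi$ is any function of $S$ and that $\partial_\tau S\neq0$. Then $\partial_\tau N=0$ makes $N$ constant. For $Q\ne0$ we have $\partial_i\mathcal K^i=\sqrt{-g}\,R^\tau{}_\varphi\not\equiv0$, so (\ref{komar}) forces $N=1$. For $Q=0$, a constant rescaling of $\phi$, $\rho$ and $P$ sets $N=1$. Every such embedding is therefore given by (\ref{fluid}) and (\ref{KG}).

\textbf{If the fluid motion is arbitrary}: Let $\Lambda=0$, and suppose that the solution approaches a spatially flat FLRW solution $\bar S(T),\bar\phi(T)$ of the BD equations, where $T$ is conformal time. By this we mean the following. For some function $h(r)$, let $r\to\infty$ at fixed $x$ and fixed $T=\tau+h(r)$. Then $S$, $\phi$ and their $\tau$ derivatives tend to $\bar S$, $\bar\phi$ and their $T$ derivatives, while the derivatives $\partial_r$ and $r^{-1}\partial_x$ of $S$ and $\phi$ tend to zero. This includes the slicings used for asymptotically flat seeds in \cite{Thakurta,Sultana,CD,BCL}.

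From $\Omega=a(2Mr-Q^2)/[E^2-a^2\Delta(1-x^2)]$ we get
\[
\mathcal K^r=3Ma(1-x^2)+O(r^{-1}),\qquad \mathcal K^x=O(r^{-3}),\qquad \partial_i\mathcal K^i=O(r^{-2}).
\]
Hence (\ref{komar}) gives
\[
j^\tau\to0,\qquad j^r\to-3Ma(1-x^2)\,\frac{d}{dT}\big(\bar\phi\bar S^2\big).
\]
On the other hand, $\tilde u^a$ is timelike, so $g_{rr}|g^{\tau\tau}|(j^r)^2\le(j^\tau)^2$, and $g_{rr}|g^{\tau\tau}|\to1$. Therefore $\bar\phi\bar S^2$ is constant.

The Einstein frame metric of the background is thus flat, and (\ref{sign}) holds in the background for every null vector. A cosmological fluid with $\rho+P>0$ again requires $\omega<-3/2$. By Section 2, an expanding background must moreover be (\ref{bg0}), up to constant rescalings. So (\ref{sol0}) realizes, with a regular horizon, the only expansion law that a rotating Kerr-Newman seed allows.

\section{Conclusion}

We have shown that every nonextremal Kerr-Newman(-de Sitter) black hole has a conformal image that solves the BD equations with one perfect fluid, keeps an analytic event horizon and lies in an expanding universe. The horizon singularity found in \cite{CD} comes from the choice of time function. The deceleration found there is not caused by the mass, charge or spin of the seed. For $\Lambda=0$ the universe has $q=1$, and for $\Lambda>0$ it has $q=-1/(1+\nu)$, whatever the values of $M$, $a$ and $Q$. At $\omega=-5/3$, for example, a charged rotating black hole sits in an asymptotically pressureless universe with $q=-1/4$.

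These results have limits. For $\Lambda>0$, the conformal factor is defined by two linear ordinary differential equations rather than by an elementary formula. The fluid is then not barotropic, although for $\omega<-3/2$ it has the Lagrangian description (\ref{chi}). For $\omega<-3/2$ the BD scalar is a ghost, while for large positive $\omega$ the fluid violates the null energy condition at order $1/\omega$. We have not studied stability in either case. Under the hypotheses of Section 4 this alternative cannot be avoided, so a rotating solution with $\omega>-3/2$ and $\rho+P>0$ must be sought outside that class of conformal embeddings.

\end{document}
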